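\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kd}{\mathscr K^d}
\newcommand{\R}{\mathbb R}
\newcommand{\sC}{\mathscr C}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\E}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{A short proof of the Poisson representation\\ of random valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
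  A random valuation is an additive stochastic process indexed by the
  compact convex subsets of $\R^d$. Ilienko, Molchanov and Vison\`a
  proved that a monotone $\sigma$-continuous infinitely divisible
  random valuation has independent increments exactly when its L\'evy
  measure is generated by the functions
  $K\mapsto r\1_{F\cap K\neq\emptyset}$, with $F$ closed and convex and
  $r>0$. We give a short proof of this theorem. The set $F$ is read
  off the values on dyadic cubes, and one two-sided inequality
  identifies the value on any given $K$. The proof needs neither the
  regularity of paths under the L\'evy measure nor any
  characterisation of deterministic valuations.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Denote by $\Kd$ the family of compact convex subsets of $\R^d$, the
empty set included. A function $\phi\colon\Kd\to\R$ is a
\emph{valuation} if $\phi(\emptyset)=0$ and
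\begin{equation}
  \label{eq:additive}
  \phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\end{equation}
whenever $K$, $L$ and $K\cup L$ belong to $\Kd$, see
\cite[Chapter~6]{S14}. It is \emph{$\sigma$-continuous} if
$K_n\downarrow K$ implies $\phi(K_n)\to\phi(K)$. Let $\sC$ be the
family of non-empty closed convex sets in $\R^d$. Basic examples of
monotone $\sigma$-continuous valuations are
\begin{equation}
  \label{eq:indicator}
  \psi_{F,r}(K)=r\1_{F\cap K\neq\emptyset},\qquad F\in\sC,\; r>0.
\end{equation}

Positive mixtures of these examples do not exhaust the monotone
$\sigma$-continuous valuations, even among the integer-valued ones on
the plane, see \cite{IMV25}. Random set functions with independence
properties tend to be more rigid. For instance, apart from its
deterministic component and fixed atoms, a completely random measure
consists of weighted points of a Poisson process, see \cite{King67}.

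The analogue for valuations is due to Ilienko, Molchanov and Vison\`a
\cite[Theorem~5.2]{IMV26}. A monotone $\sigma$-continuous infinitely
divisible random valuation has independent increments along nested
families if and only if its L\'evy measure $\Lambda$ is the image of a
measure on $\sC\times(0,\infty)$ under $(F,r)\mapsto\psi_{F,r}$. Up to
a deterministic summand, it is then distributed as a Poisson sum of
the functions \eqref{eq:indicator}.

The proof in \cite{IMV26}, which is the only one known to us, first
shows that $\Lambda$ is supported by regular functions and then
classifies these functions. Rosi\'nski's construction of the L\'evy
measure \cite{Ros18} is adapted to the family of monotone valuations.
The $\sigma$-continuity of paths is transferred to $\Lambda$ by
splitting a Poisson random measure on the path space and conditioning
on a single atom. These path properties involve uncountably many sets,
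so the argument works with outer measures and separability. Finally,
the two-valued valuations which arise are identified by a uniqueness
result from \cite{IMV25}, and their correspondence with the pairs
$(F,r)$ has to be bimeasurable.

In this paper we show that these steps can be omitted. A set from the
cylindrical $\sigma$-algebra depends on only countably many
coordinates. It is therefore enough to find measurable maps $F(\psi)$
and $r(\psi)$ such that $\psi(K)=r\1_{F\cap K\neq\emptyset}$ outside a
$\Lambda$-null set \emph{which may depend on $K$}. We let $F_n$ be the
union of the dyadic cubes of side $2^{-n}$ on which $\psi$ is
positive, and put $F=\bigcap_nF_n$. The required identity is the limit
of
\begin{equation}
  \label{eq:sandwich}
  \psi(K)\;\leq\; r\1_{F_n\cap K\neq\emptyset}
  \;\leq\;\psi\big(K+2^{-n}[-1,1]^d\big).
\end{equation}
The set $F$ is closed and depends measurably on $\psi$ by
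construction. Continuity is needed only along the single sequence on
the right-hand side, and this follows from a one-dimensional Laplace
transform.

Several ingredients have earlier sources. The observation that
independent increments leave only two values for $\psi$ is from
\cite{IMV26}, as is the idea that non-negative continuity defects with
zero sum vanish separately. Repeated cutting by hyperplanes is used in
\cite{IMV25,IMV26}. Regarding $\psi(K)$, $K\in\Kd$, as a process on an
infinite measure space follows \cite{Ros18}; in this language we
construct a modification of that process. Recovering a closed set from
countably many test sets is standard in the theory of random sets
\cite{Ken74,Ma75}, and our convexity argument is modelled on
Matheron's description of random convex sets by the additivity of
their capacity functionals \cite[Chapter~4]{Ma75}. No result of
\cite{IMV25,IMV26} is used in the proofs.

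Section~\ref{sec:id} shows how relations between the values on fixed
sets pass to the L\'evy measure. Section~\ref{sec:increments} treats
independent increments, and Section~\ref{sec:representation} proves
the representation. The existence of $\Lambda$, which the statement of
the theorem presupposes, is derived from Kolmogorov's extension
theorem in Appendix~\ref{sec:existence}. Thus, only textbook results
are taken for granted.

\section{Infinitely divisible valuations and their L\'evy measures}
\label{sec:id}

\begin{definition}
  \label{def:valuation}
  A real-valued stochastic process $\Phi$ on $\Kd$ is a \emph{random
    valuation} if $\Phi(\emptyset)=0$ a.s.\ and $\Phi$ satisfies
  \eqref{eq:additive} a.s.\ for each pair $K,L\in\Kd$ with convex
  union. It is \emph{monotone} if $\Phi(L)\leq\Phi(K)$ a.s.\ for each
  pair $L\subset K$, and \emph{$\sigma$-continuous} if
  $\Phi(K_n)\to\Phi(K)$ a.s.\ for each sequence $K_n\downarrow K$. It
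  is an \emph{ID valuation} if the vector
  $\Phi_\sI=(\Phi(K))_{K\in\sI}$ is infinitely divisible for each
  finite $\sI\subset\Kd$.
\end{definition}

The exceptional events may depend on the sets involved, so these
conditions follow from those imposed in \cite{IMV26}. From now on,
$\Phi$ is a monotone $\sigma$-continuous ID valuation. In particular,
$\Phi(K)\geq0$ a.s.

We use the L\'evy--Khinchin formula in the following form, see
\cite[Theorems~8.1 and~24.11]{Sato}, the latter being applied to each
coordinate. If $X$ is an infinitely divisible random vector in
$\R_+^m$, then
\begin{equation}
  \label{eq:LK}
  \E e^{-\langle u,X\rangle}
  =\exp\Big\{-\langle u,b\rangle
  -\int\big(1-e^{-\langle u,x\rangle}\big)M(dx)\Big\}
\end{equation}
for all $u\in\mathbb C^m$ with non-negative real parts, where
$b\in\R_+^m$ and $M$ is a measure on $\R_+^m\setminus\{0\}$ which
integrates $\min(1,\|x\|)$. The values at purely imaginary $u$
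determine the pair $(b,M)$, even among all pairs with $b\in\R^m$ and
$M$ a measure on $\R^m\setminus\{0\}$ which integrates
$\min(1,\|x\|)$.

Equip the space $\R_+^{\Kd}$ of all functions $\psi\colon\Kd\to\R_+$
with the cylindrical $\sigma$-algebra. The \emph{deterministic part}
$\phi\in\R_+^{\Kd}$ and the \emph{L\'evy measure} $\Lambda$ on
$\R_+^{\Kd}$ are defined by the following two requirements, see
\cite[Theorem~2.8]{Ros18} or Appendix~\ref{sec:existence}.
\begin{enumerate}
\item[(L1)] For each finite $\sI\subset\Kd$, the pair $(b,M)$ of
  $\Phi_\sI$ consists of $\phi_\sI$ and the image of $\Lambda$ under
  $\psi\mapsto\psi_\sI$ with the origin removed. In particular,
  $\int\min(1,\psi(K))\Lambda(d\psi)<\infty$ for all $K\in\Kd$.
\item[(L2)] For each measurable $A$, the value $\Lambda(A)$ is the
  supremum of $\Lambda(A')$ over measurable $A'\subset A$ which do not
  contain the zero function.
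\end{enumerate}
The abbreviation a.e.\ always refers to the variable $\psi$ and the
measure $\Lambda$.

\begin{lemma}
  \label{lemma:linear}
  Let $\ell(\psi)=a_1\psi(K_1)+\cdots+a_m\psi(K_m)$ with $a_j\in\R$
  and $K_j\in\Kd$. If $\ell(\Phi)\geq0$ a.s., then $\ell(\phi)\geq0$,
  $\ell(\psi)\geq0$ a.e., and
  \begin{equation}
    \label{eq:laplace}
    -\log\E e^{-\ell(\Phi)}
    =\ell(\phi)+\int\big(1-e^{-\ell(\psi)}\big)\Lambda(d\psi)<\infty.
  \end{equation}
\end{lemma}
\begin{proof}
  Apply \eqref{eq:LK} to $(\Phi(K_1),\dots,\Phi(K_m))$ with $u$ an
  imaginary multiple of $(a_1,\dots,a_m)$. This shows that the pair
  $(b,M)$ of the infinitely divisible random variable $\ell(\Phi)$
  consists of $\ell(\phi)$ and the image of $\Lambda$ under $\ell$
  with the origin removed. Since $\ell(\Phi)\geq0$ and the pair is
  unique, $b\geq0$ and $M$ is carried by $(0,\infty)$. Now
  \eqref{eq:laplace} is \eqref{eq:LK} for $X=\ell(\Phi)$ and $u=1$.
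\end{proof}

\begin{lemma}
  \label{lemma:inherit}
  The function $\phi$ is a monotone $\sigma$-continuous valuation. For
  each fixed choice of sets from $\Kd$, the following hold a.e.:
  \begin{enumerate}
  \item[(i)] $\psi(\emptyset)=0$, and
    $\psi(K\cup L)+\psi(K\cap L)=\psi(K)+\psi(L)$ if $K\cup L$ is
    convex;
  \item[(ii)] $\psi(L)\leq\psi(K)$ if $L\subset K$;
  \item[(iii)] $\psi(K_n)\to\psi(K)$ if $K_n\downarrow K$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Lemma~\ref{lemma:linear} gives (i) and (ii) for both $\psi$ and
  $\phi$, since an equality is a pair of inequalities. For (iii),
  write \eqref{eq:laplace} for $\ell_n(\psi)=\psi(K_n)-\psi(K)$. The
  left-hand side tends to zero, hence so do both non-negative terms on
  the right. Thus, $\phi(K_n)\to\phi(K)$, and the sequence
  $\ell_n(\psi)$, which is a.e.\ non-increasing by (ii), has limit
  zero a.e.
\end{proof}

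\section{Independent increments}
\label{sec:increments}

We say that $\Phi$ has \emph{independent increments} if, for every
finite chain $L_1\supset\cdots\supset L_n\supset L_{n+1}=\emptyset$ in
$\Kd$, the differences $\Phi(L_j)-\Phi(L_{j+1})$, $j=1,\dots,n$, are
independent. Denote
\begin{displaymath}
  W_k=[-k,k]^d,\qquad r(\psi)=\sup_{k\geq1}\psi(W_k).
\end{displaymath}

\begin{lemma}
  \label{lemma:two-values}
  If $\Phi$ has independent increments, then $0<r(\psi)<\infty$ a.e.,
  and, for each $K\in\Kd$, we have $\psi(K)\in\{0,r(\psi)\}$ a.e.
\end{lemma}
\begin{proof}
  For $L\subset K$, let $\ell_1(\psi)=\psi(L)$ and
  $\ell_2(\psi)=\psi(K)-\psi(L)$. Add the identities
  \eqref{eq:laplace} for $\ell_1$ and $\ell_2$ and subtract the one
  for $\ell_1+\ell_2$. By independence, the result is
  \begin{displaymath}
    0=\int\big(1-e^{-\ell_1(\psi)}\big)\big(1-e^{-\ell_2(\psi)}\big)
    \Lambda(d\psi).
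  \end{displaymath}
  Both factors are a.e.\ non-negative, so $\psi(L)\in\{0,\psi(K)\}$
  a.e. In particular, the sequence $\psi(W_k)$ a.e.\ stays constant
  once it is positive, and so it equals $r(\psi)$ for all large $k$.
  Hence, $r(\psi)<\infty$ a.e. Since $K\subset W_k$ for all large $k$,
  also $\psi(K)\in\{0,r(\psi)\}$ a.e.

  Let $A'$ be a measurable subset of $\{r=0\}$ which does not contain
  the zero function. Membership in $A'$ depends on countably many
  coordinates, and each $\psi\in A'$ is positive at one of them. By
  Lemma~\ref{lemma:inherit}(ii), each coordinate is a.e.\ at most
  $r(\psi)$. Therefore, $\Lambda(A')=0$, and (L2) yields $r(\psi)>0$
  a.e.
\end{proof}

\section{Poisson representation}
\label{sec:representation}

The family $\sC$ carries the Borel $\sigma$-algebra of the Fell
topology. This $\sigma$-algebra is generated by the families
$\sC_K=\{F\in\sC\colon F\cap K\neq\emptyset\}$ for compact
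$K\subset\R^d$, see \cite[Chapters~1 and~2]{Ma75}. In particular, the
map $(F,r)\mapsto\psi_{F,r}$ from \eqref{eq:indicator} is measurable.
The following result is Theorem~5.2 of \cite{IMV26}.

\begin{theorem}
  \label{thr:main}
  Let $\Phi$ be a monotone $\sigma$-continuous ID valuation with
  deterministic part $\phi$ and L\'evy measure $\Lambda$. The
  increments of $\Phi$ are independent if and only if $\Lambda$ is the
  image of a Borel measure $\nu$ on $\sC\times(0,\infty)$ under
  $(F,r)\mapsto\psi_{F,r}$. In this case $\phi$ is a monotone
  $\sigma$-continuous valuation,
  \begin{equation}
    \label{eq:nu}
    \int\min(1,r)\1_{F\cap K\neq\emptyset}\,\nu(d(F,r))<\infty,
    \quad K\in\Kd,
  \end{equation}
  and $\Phi$ coincides in distribution with
  \begin{equation}
    \label{eq:series}
    \tilde\Phi(K)=\phi(K)+\sum_i r_i\1_{F_i\cap K\neq\emptyset},
    \quad K\in\Kd,
  \end{equation}
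  where $\{(F_i,r_i)\}$ is a Poisson point process with intensity
  $\nu$.
\end{theorem}
\begin{proof}
  \textsl{Necessity.} Let $\sQ_n$ be the family of closed cubes
  $2^{-n}(z+[0,1]^d)$, $z\in\mathbb Z^d$. Write $r=r(\psi)$ and define
  \begin{equation}
    \label{eq:F}
    F_n=F_n(\psi)=\bigcup_{Q\in\sQ_n\colon\psi(Q)>0}Q,
    \qquad F=F(\psi)=\bigcap_{n\geq1}F_n.
  \end{equation}
  These sets are closed, since $\sQ_n$ is locally finite. By
  Lemma~\ref{lemma:inherit}(ii), applied to each cube and its parent,
  and by Lemma~\ref{lemma:two-values}, we may discard a null set and
  assume that $F_n\downarrow F$ and $0<r<\infty$. Then, for every
  compact $K$,
  \begin{equation}
    \label{eq:limit}
    \1_{F_n\cap K\neq\emptyset}\downarrow\1_{F\cap K\neq\emptyset}
    \quad\text{as }n\to\infty.
  \end{equation}
  The left-hand side indicates whether one of finitely many
  coordinates $\psi(Q)$ is positive. Hence,
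  $\{\psi\colon F\cap K\neq\emptyset\}$ is measurable.

  Fix $K\in\Kd$ and $n\geq1$. We show that \eqref{eq:sandwich} holds
  a.e. The argument applies Lemmas~\ref{lemma:inherit}
  and~\ref{lemma:two-values} only to sets from a finite list, which
  depends on $K$ and $n$ but not on $\psi$.

  For the first inequality, suppose that $\psi(K)>0$, so that
  $\psi(K)=r$. If a hyperplane cuts $K$ into two closed parts $K'$ and
  $K''$, then $\psi(K')+\psi(K'')\geq\psi(K)$ by additivity, so $\psi$
  is positive on one of them. Cutting successively along the finitely
  many hyperplanes of the grid $\sQ_n$ which meet $K$, we arrive at a
  piece $P\subset K$ which lies in a single cube $Q\in\sQ_n$ and
  satisfies $\psi(P)>0$. Then $P\neq\emptyset$ and
  $\psi(Q)\geq\psi(P)>0$, so $F_n$ hits $K$.

  For the second inequality, suppose that $F_n$ hits $K$, that is,
  some $Q\in\sQ_n$ with $\psi(Q)>0$ hits $K$. Then
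  $Q\subset K+2^{-n}W_1$, and so $r=\psi(Q)\leq\psi(K+2^{-n}W_1)$.

  Let $n\to\infty$ in \eqref{eq:sandwich}. Since
  $K+2^{-n}W_1\downarrow K$, Lemma~\ref{lemma:inherit}(iii) and
  \eqref{eq:limit} yield that, for each $K\in\Kd$,
  \begin{equation}
    \label{eq:key}
    \psi(K)=r\1_{F\cap K\neq\emptyset}\quad\text{a.e.}
  \end{equation}
  Taking $K=W_k$, $k\geq1$, shows that $F\neq\emptyset$ a.e.

  Next, we check that $F$ is a.e.\ convex. Let $B$ be the closed unit
  ball. For $p,q\in\mathbb Q^d$ and rational $\eps>0$, put
  \begin{displaymath}
    c=(p+q)/2,\qquad K=[p,c]+\eps B,\qquad L=[c,q]+\eps B.
  \end{displaymath}
  Then $K\cup L=[p,q]+\eps B$ is convex. Moreover, $K\cap L=c+\eps B$,
  since a ball which meets both $[p,c]$ and $[c,q]$ contains $c$.
  Outside one null set, additivity for all these countably many pairs
  holds together with \eqref{eq:key} for $K$, $L$, $K\cup L$ and
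  $K\cap L$. Thus, if $F$ hits $K$ and $L$, then
  $\psi(K\cap L)=r+r-r>0$, and so $F$ hits $c+\eps B$. Given
  $x,y\in F$, choose $p$ and $q$ within distance $\eps$ of $x$ and
  $y$, respectively. Then $x\in K$ and $y\in L$, so $F$ has a point
  within distance $2\eps$ of $(x+y)/2$. Being closed, $F$ contains
  $(x+y)/2$ for all $x,y\in F$ and is therefore convex.

  We have obtained a measurable map $\psi\mapsto(F(\psi),r(\psi))$
  from the complement of a null set to $\sC\times(0,\infty)$. Let
  $\nu$ be the image of $\Lambda$ under this map. A measurable set
  $A\subset\R_+^{\Kd}$ depends on countably many coordinates, so
  \eqref{eq:key} gives $\1_A(\psi)=\1_A(\psi_{F(\psi),r(\psi)})$ a.e.
  Integration yields
  $\Lambda(A)=\nu(\{(F,r)\colon\psi_{F,r}\in A\})$, as required.

  \smallskip
  \noindent
  \textsl{Sufficiency and the series representation.} Assume that
  $\Lambda$ is the image of $\nu$. The properties of $\phi$ are
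  contained in Lemma~\ref{lemma:inherit}, and \eqref{eq:nu} follows
  from (L1). By \eqref{eq:nu}, the measure $\nu$ is finite on the sets
  $\sC_{W_k}\times[1/k,\infty)$, $k\geq1$, and so is $\sigma$-finite.
  Hence, a Poisson point process with intensity $\nu$ exists and
  satisfies
  \begin{displaymath}
    \E\exp\Big\{-\sum_i f(F_i,r_i)\Big\}
    =\exp\Big\{-\int\big(1-e^{-f}\big)\,d\nu\Big\}
  \end{displaymath}
  for all measurable $f\geq0$, see \cite[Chapter~3]{LP}. Take
  $f(F,r)=\sum_{K\in\sI}u_K\psi_{F,r}(K)$ with finite $\sI\subset\Kd$
  and $u_K\geq0$. By (L1), the vectors $\tilde\Phi_\sI$ and $\Phi_\sI$
  have the same Laplace transform. Thus, the sums in
  \eqref{eq:series} are a.s.\ finite, and $\tilde\Phi$ is distributed
  as $\Phi$. Along a chain $L_1\supset\cdots\supset L_{n+1}=\emptyset$,
  the increments of $\tilde\Phi$ are functions of the restrictions of
  the Poisson process to the pairwise disjoint sets
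  $(\sC_{L_j}\setminus\sC_{L_{j+1}})\times(0,\infty)$. They are
  therefore independent.
\end{proof}

\begin{remark}[Uniqueness]
  If $\psi=\psi_{F,r}$, then $r(\psi)=r$ and $F_n(\psi)$ is the union
  of the cubes from $\sQ_n$ which hit $F$, whence $F(\psi)=F$. So the
  construction inverts the map $(F,r)\mapsto\psi_{F,r}$, and $\nu$ is
  determined by $\Lambda$. This recovers \cite[Remark~5.5]{IMV26}.
\end{remark}

\begin{remark}[Regularity of paths]
  Definition~\ref{def:valuation} concerns only finite-dimensional
  distributions. Nevertheless, almost all paths of $\tilde\Phi$ are
  monotone $\sigma$-continuous valuations. Indeed, each term in
  \eqref{eq:series} has these properties, and the series a.s.\
  converges at all $W_k$, so dominated convergence applies. Thus, the
  existence of a version with regular paths comes out as a consequence
  of the theorem.
\end{remark}

\appendix

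\section{Existence of the L\'evy measure}
\label{sec:existence}

The L\'evy measure of a general infinitely divisible process is
constructed in \cite[Theorem~2.8]{Ros18}. For completeness, we give a
direct argument for monotone $\Phi$.

Let $(b_\sI,\Lambda_\sI)$ be the pair from \eqref{eq:LK} for
$\Phi_\sI$. By uniqueness, the vectors $b_\sI$ are the restrictions of
one function $\phi$, and, for $\sI\subset\sJ$, the projection of
$\Lambda_\sJ$ agrees with $\Lambda_\sI$ off the origin. Put
\begin{displaymath}
  h_k(\psi)=\min(1,\psi(W_k))\prod_{j<k}\1_{\psi(W_j)=0},
  \qquad A_k=\{h_k>0\},\qquad k\geq1.
\end{displaymath}
The sets $A_k$ are disjoint and their union is $\{r>0\}$. Since $h_k$
vanishes at the origin, the finite measures $h_k\Lambda_\sJ$, indexed
by finite $\sJ\supset\{W_1,\dots,W_k\}$, form a projective family. By
Kolmogorov's theorem, they are the projections of a unique finite
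measure $\mu_k$ on $\R_+^{\Kd}$, which is carried by $A_k$. Define
$\Lambda=\sum_k h_k^{-1}\mu_k$. This measure is carried by $\{r>0\}$
and so satisfies (L2).

To check (L1), take a finite $\sI$ and a Borel set
$D\subset\R_+^\sI\setminus\{0\}$. Let $k$ be so large that $W_k$
contains all sets from $\sI$, and put $\sJ=\sI\cup\{W_1,\dots,W_k\}$.
The proof of Lemma~\ref{lemma:linear} involves only one random vector
and applies to $\Lambda_\sJ$. It shows that
$\max_{K\in\sI}\psi(K)\leq\psi(W_k)$ outside a $\Lambda_\sJ$-null set.
Up to this null set, $\{\psi_\sI\in D\}$ lies in
$A_1\cup\cdots\cup A_k$, and so
\begin{displaymath}
  \Lambda\big(\{\psi_\sI\in D\}\cap(A_1\cup\cdots\cup A_k)\big)
  =\Lambda_\sJ(\{\psi_\sI\in D\})=\Lambda_\sI(D).
\end{displaymath}
Letting $k\to\infty$ yields (L1).

Finally, let $\Lambda'$ also satisfy (L1) and (L2). By (L1),
$h_k\Lambda'=\mu_k$ for all $k$. The last paragraph of the proof of
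Lemma~\ref{lemma:two-values} does not use independence and shows that
$\Lambda'$ is carried by $\{r>0\}$. Hence, $\Lambda'=\Lambda$.

\end{document}
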